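# Smeared Iteration for Spontaneous Mass Generation at First Order Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The node length iteration of Aoki, Kobayashi, Kumamoto, Onai and Sato computes the dynamical fermion mass without singularities, but near a first order transition it can end in a metastable vacuum. We remove this failure by averaging each loop over a Gaussian shift of the bare mass. Every iterate is then analytic in the bare mass and has positive fluctuation, and the limit does not depend on the initial condition. We prove that $n$ steps enclose the lowest free energy solution within a bare mass shift of $5B(\ln n/n)^{2/3}$, where $B$ bounds the one-loop self-energy. The estimate is uniform across the transition, and no free energy is evaluated during the iteration. It holds in the Nambu–Jona-Lasinio model at any coupling, temperature and density, and for mass functions generated by screened instantaneous gluon exchange.

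## 1. Introduction

Dynamical chiral symmetry breaking is usually studied through a gap equation $M=m+\Sigma(M)$, with $m$ the bare mass [1]. In dense matter this equation can have several locally stable solutions. One must then find them all and compare their free energies, which is hard to do reliably when $M$ is a function of momentum.

Aoki et al. [2, 3] proposed a direct calculation instead. They sum the diagrams in order of node length, which gives

$$M^{(n+1)}=m+\Sigma(M^{(n)}),\qquad M^{(0)}=m. \tag{1}$$

This works at zero density. At finite density Ref. [3] leaves two problems open. The iteration can stop at a metastable solution, and a rearrangement of the same diagrams changes the initial value and with it the limit.

We solve both problems by iterating the whole function $M(m)$:

$$M^{(n+1)}(m)=m+\int dz\,w(z)\,\Sigma\big(M^{(n)}(m+z)\big),\qquad w(z)=\frac{e^{-z^2/2\epsilon^2}}{\sqrt{2\pi}\,\epsilon}, \tag{2}$$

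again from $M^{(0)}(m)=m$. Let $M_*(m)$ be any solution of lowest free energy. **Our main result** is that for all $m$, $n\ge0$ and $\epsilon>0$,

$$M^{(n)}(m-\delta_n)\le M_*(m)\le M^{(n)}(m+\delta_n), \tag{3}$$

$$\delta_n=4(B\epsilon^2)^{1/3}+Bq^n,\qquad q=\frac{B}{B+\epsilon}. \tag{4}$$

The hypotheses and the constant $B$ are given in Eq. (7). The bound does not involve the number of solutions, the barriers between them, or the distance to the transition.

The weak solution of the renormalization group equation [4] also finds the true vacuum, but it does so through discontinuous functions. Integrating over the constant mode in a finite volume [5] gives smooth approximants, but needs the free energy of every configuration. Recent analyses of fixed point iteration concern descent to local minima [6] or local stabilization of a fixed point [7].

The mechanism behind Eq. (2) is borrowed from two other fields. In the theory of global games, noise in a parameter makes the equilibrium unique and, under suitable conditions, selects the maximizer of a potential as the noise vanishes [8, 9]. Ref. [10] obtains that uniqueness by contraction. In coding theory, a chain of coupled recursions with a seeded boundary realizes the Maxwell construction [11–13]. The quantitative conditions of Ref. [13] involve a potential gap that closes at the transition. To our knowledge, the new result here is the estimate (3), (4). It holds at finite $n$ and $\epsilon$, needs no gap, allows a continuum of coupled masses, and has the optimal power of $\epsilon$.

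In Section 2 we define the iteration, and in Section 3 we show that it has only one fixed point. Section 4 proves Eq. (3). Section 5 treats the free energy and the effective potential. In Section 6 we return to the finite density example of Ref. [3], and in Section 7 we turn to gauge theories. Appendix A proves that $M_*$ exists, and Appendix B shows with a toy model that the power $\epsilon^{2/3}$ cannot be improved.

## 2. Smeared Iteration for the NJL Model

We use a notation that also covers momentum dependent masses. For a measure $\nu$ on momenta, put $\langle u,v\rangle=\int uv\,d\nu$ and $(Ku)(p)=\int K(p,k)u(k)\,d\nu(k)$. The gap equation is

$$M=m+Kf[M],\qquad f[M](p)\equiv f(p,M(p)). \tag{5}$$

All functions are taken measurable, and inequalities between mass functions hold at every $p$.

Consider the Nambu–Jona-Lasinio (NJL) model at leading order in $1/N$, with coupling $G$, temperature $T$, chemical potential $\mu$, and the three-momentum cutoff set to one. With $\omega=\sqrt{p^2+M^2}$ we have

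$$K=G,\qquad d\nu=\frac{d^3p}{4\pi^3}\ \ (|p|\le1),\qquad f=\frac{M}{2\omega}\Big[\tanh\frac{\omega-\mu}{2T}+\tanh\frac{\omega+\mu}{2T}\Big]. \tag{6}$$

At $T=0$ this becomes $f=\theta(\omega-\mu)M/\omega$, the case studied in Ref. [3].

Our proof of Eq. (3) uses only the following properties:

$$\begin{gathered}0\le K(p,k)=K(k,p)\le\kappa,\qquad b\equiv\int d\nu<\infty,\qquad B\equiv\kappa b>0,\\ f \text{ is odd and non-decreasing in } M,\qquad |f|\le1.\end{gathered} \tag{7}$$

They hold for Eq. (6), because $M/\omega$ and the bracket are both non-negative and non-decreasing for $M\ge0$. In that case $B=G/3\pi^2$ for all $T$ and $\mu$.

Next we specify the target of the calculation. Put $\Phi(p,M)=\int_0^Mf(p,M')dM'$. Up to a constant, the variational free energy density of a trial mass $M(p)$ is

$$V[M;m]=\int d\nu\,(M\sigma-\Phi)-\tfrac12\langle\sigma,K\sigma\rangle-m\langle1,\sigma\rangle,\qquad \sigma=f[M]. \tag{8}$$

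We call a solution $M_*$ of Eq. (5) *physical* if it minimizes $V$ over all bounded trial masses. Its condensate is $\phi_*=\langle1,f[M_*]\rangle$. Appendix A shows that a physical solution exists for every $m$ in the models to which we apply Eq. (3).

For the NJL model this is the usual criterion. The standard potential $U(M)=(M-m)^2/2G-\int\Phi\,d\nu$ satisfies

$$U(M)-V[M;m]=\frac{1}{2G}\big(M-m-G\langle1,f[M]\rangle\big)^2, \tag{9}$$

so the physical solutions are exactly the global minima of $U$.

The smeared iteration is $M^{(n+1)}=\mathcal FM^{(n)}$, where

$$(\mathcal FM)(m)=m+S_M(m),\qquad S_M(m)=\int dz\,w(z)\,Kf[M(m+z)]. \tag{10}$$

The map does not depend on $n$ and contains only the original one-loop integral.

It is also still a sum of diagrams. Label the flavors by their bare mass, and couple the scalar densities of flavors $m$ and $m'$ with strength $Gw(m-m')$. Then Eq. (10) is the node length iteration of that theory. Thus $M^{(n)}$ sums the same trees as in Ref. [3], with the bare mass taking a Gaussian step at each four-fermi vertex.

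## 3. Uniqueness of the Fixed Point

We first check that no stage is singular. The function $S_M$ is the Gaussian convolution of a function bounded by $B$, so $|S_M|\le B$ and $S_M$ is entire in $m$. The map $\mathcal F$ preserves oddness in $m$, which expresses the chiral symmetry.

If $M$ is non-decreasing in $m$, then so is $Kf[M]$, with total variation at most $2B$. Since $w\le1/2\epsilon$,

$$0\le\partial_mS_M\le B/\epsilon,\qquad 1\le\partial_m(\mathcal FM)\le1+B/\epsilon. \tag{11}$$

By induction, every $M^{(n)}$ is odd and entire, with slope between $1$ and $1+B/\epsilon$.

We measure the distance between two graphs along the $m$ axis. For non-decreasing $M$ and arbitrary $Y$, define

$$\rho(Y,M)=\inf\{a\ge0:\ M(m-a)\le Y(m)\le M(m+a)\ \text{ for all } m\}. \tag{12}$$

The iteration contracts this distance:

$$\rho(\mathcal FY,\mathcal FM)\le q\,\rho(Y,M). \tag{13}$$

To see this, suppose $Y(m)\le M(m+a)$ for all $m$. Since $K\ge0$ and $f$ is non-decreasing, $S_Y(m)\le S_M(m+a)$. Using Eq. (11) and $(1-q)B/\epsilon=q$, we obtain

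$$(\mathcal FY)(m)\le m+S_M(m+qa)+(1-q)a\frac B\epsilon=(\mathcal FM)(m+qa).$$

The lower bound follows in the same way.

When $M$ has slope between $1$ and $1+B/\epsilon$, we also have

$$\rho(Y,M)\le\sup|Y-M|\le(1+B/\epsilon)\,\rho(Y,M). \tag{14}$$

Hence $\sup|M^{(n+1)}-M^{(n)}|$ decreases geometrically. The iterates converge uniformly to an odd function $M_\epsilon$ with the same slope bounds. Equations (13) and (14) show that they also converge to $\mathcal FM_\epsilon$, so $M_\epsilon$ is a fixed point. Since $|M_\epsilon-m|\le B$,

$$\rho(M^{(n)},M_\epsilon)\le Bq^n. \tag{15}$$

Now take an arbitrary initial function. After one step it lies within $2B$ of $M_\epsilon$, so after $n$ steps its distance is at most $2Bq^{n-1}$. The fixed point is therefore unique and attracts everything. In particular, the rearranged sums of Ref. [3], which start from $m+M_0$ with a fictitious mass $M_0$, now all have the same limit.

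## 4. Mass Generation

Let $M_*$ be physical at bare mass $m_0$, and put $\ell=(B\epsilon^2)^{1/3}$. We shall prove

$$M_\epsilon(m_0-4\ell)\le M_*\le M_\epsilon(m_0+4\ell). \tag{16}$$

Together with Eq. (15), this gives the main result (3). Only the right inequality needs proof, because $M_\epsilon$ is odd and $-M_*$ is physical at $-m_0$.

Put $\tau=f[M_*]$. We follow the amount by which the fixed point at bare mass $t$ falls short of $\tau$:

$$d(p,t)=\max\{\tau(p)-f(p,M_\epsilon(p;t)),\,0\},\qquad D(t)=\langle1,d(t)\rangle. \tag{17}$$

Both functions are non-increasing in $t$, and $D\le2b$. They vanish for $t\ge m_0+2B$, since there $M_\epsilon(t)\ge t-B\ge M_*$.

Let $\xi_p(dt)$ be the positive Stieltjes measure of $-d(p,\cdot)$, so that $\xi=\int\xi_p\,d\nu(p)$ is that of $-D$. Fix a continuity point $u$ of $D$. For almost every $p$ we then have $\xi_p(\{u\})=0$ and $d(p,u)=\xi_p((u,\infty))$.

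*First step: minimality of $M_*$.* As is usual in minimization over a lattice [14], we compare with a pointwise minimum. Take $Y=\min\{M_*,M_\epsilon(u)\}$, for which $f[Y]=\tau-d(u)$. Write $h(M)=Mf-\Phi$. At fixed $p$,

$$\begin{aligned}h(M_*)-h(Y)&=Y\,d(u)+\int_Y^{M_*}\big(\tau-f(M')\big)\,dM'\\&=M_\epsilon(u)\,d(u)+\int_u^\infty d(t)\,\partial_tM_\epsilon(t)\,dt=\int_{t>u}M_\epsilon(t)\,\xi_p(dt).\end{aligned} \tag{18}$$

If $M_\epsilon(u)\ge M_*$, every term here vanishes. Otherwise the second equality is the substitution $M'=M_\epsilon(t)$, and the third is Fubini's theorem. The inequality $V[M_*;m_0]\le V[Y;m_0]$ now reads

$$\int d\nu(p)\int_{t>u}M_\epsilon(p;t)\,\xi_p(dt)-\langle d(u),K\tau\rangle+\tfrac12\langle d(u),Kd(u)\rangle-m_0D(u)\le0. \tag{19}$$

*Second step: the fixed point equation.* Let $Q(z)=\int_z^\infty w$. Then $\int dz\,w(z)\,d(k,t+z)=\int Q(t-s)\,\xi_k(ds)$. Since $f[M_\epsilon]\ge\tau-d$, the equation $M_\epsilon=\mathcal FM_\epsilon$ gives

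$$M_\epsilon(p;t)\ge t+(K\tau)(p)-\int d\nu(k)\,K(p,k)\int Q(t-s)\,\xi_k(ds). \tag{20}$$

Insert this into Eq. (19). The terms containing $K\tau$ cancel.

The region $s>u$, $t>u$ of the remaining integral is symmetric under $(p,t)\leftrightarrow(k,s)$. Because $K$ is symmetric and $Q(z)+Q(-z)=1$, this region contributes exactly $-\frac12\langle d(u),Kd(u)\rangle$. It therefore cancels the quadratic term of Eq. (19). A similar localization of the potential underlies the scalar analysis of Ref. [12]. Only the region $s<u<t$ is left, and with $K\le\kappa$ we find

$$(u-m_0)D(u)\le\int_{t>u}(t-m_0)\,\xi(dt)\le\kappa\iint_{s<u<t}Q(t-s)\,\xi(ds)\,\xi(dt). \tag{21}$$

*Third step: $D$ reaches zero.* Write $Q(t-s)=\int_{z>t-s}w(z)\,dz$. The conditions $s<u<t$ and $z>t-s$ force $u-z<s$ and $t<u+z$. Thus

$$(u-m_0)D(u)\le\kappa\int_0^\infty dz\,w(z)\,[D(u-z)-D(u)]\,[D(u)-D(u+z)]. \tag{22}$$

Put $R=\sqrt D$, and let $r$ be the Stieltjes measure of $-R$. Its total mass is at most $\sqrt{2b}$. We apply the identity

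$$(\alpha^2-\beta^2)(\beta^2-\gamma^2)=\beta^2(\alpha-\gamma)^2-(\beta^2-\alpha\gamma)^2$$

with $\alpha=R(u-z)$, $\beta=R(u)$ and $\gamma=R(u+z)$. If $D(u)>0$, we may divide by it and obtain

$$\begin{aligned}u-m_0&\le\kappa\int_0^\infty dz\,w(z)\,[R(u-z)-R(u+z)]^2\\&=\kappa\iint Q\big(\max\{|s-u|,|t-u|\}\big)\,r(ds)\,r(dt)\\&\le\frac\kappa2\Big[\int e^{-(t-u)^2/4\epsilon^2}\,r(dt)\Big]^2.\end{aligned} \tag{23}$$

The last line uses $Q(z)\le\frac12e^{-z^2/2\epsilon^2}$ for $z\ge0$, and $\max\{x^2,y^2\}\ge(x^2+y^2)/2$.

Suppose $D(m_0+a)>0$ for some $a>0$. Then Eq. (23) holds for all but countably many $u$ in $(m_0,m_0+a)$. Taking the square root and integrating over $u$ gives

$$\tfrac23a^{3/2}\le\sqrt{\kappa/2}\cdot2\sqrt\pi\,\epsilon\cdot\sqrt{2b},\qquad\text{that is,}\qquad a\le(9\pi)^{1/3}\ell<3.1\,\ell. \tag{24}$$

So $\xi$ has no weight beyond $m_0+3.1\ell$.

Finally, set $t=m_0+4\ell$ in Eq. (20). With $M_*=m_0+K\tau$ and Chebyshev's bound $Q(z)\le\epsilon^2/2z^2$,

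$$M_\epsilon(m_0+4\ell)\ge M_*+4\ell-2B\,Q(0.9\ell)\ge M_*+\Big(4-\frac1{0.81}\Big)\ell>M_*.$$

This completes the proof of Eq. (16), and hence of Eq. (3).

For a calculation with $n\ge3$ steps, choose $\epsilon=B\ln n/n$. Since $\ln(1+x)\ge2x/3$ on $[0,1]$, we have $q^n\le n^{-2/3}$, and therefore

$$\delta_n\le5B\,(\ln n/n)^{2/3}. \tag{25}$$

Equation (3) remains true for any $\delta\ge\delta_n$, and it can be rewritten as

$$M_*(m-\delta)\le M^{(n)}(m)\le M_*(m+\delta). \tag{26}$$

As $\delta_n$ can be made arbitrarily small, $M_*$ and $\phi_*$ are non-decreasing in $m$. Equations (5) and (26) then give

$$\sup_p|M^{(n)}(m)-M_*(m)|\le2\delta_n+\kappa\,[\phi_*(m+\delta_n)-\phi_*(m-\delta_n)]. \tag{27}$$

With the above choice of $\epsilon$, the iteration thus converges to the physical mass at every $m$ where the condensate does not jump. Taking $m=2\delta_n$ in Eq. (26), we obtain the spontaneously generated mass as a single limit,

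$$M_*(0+)=\lim_{n\to\infty}M^{(n)}(2\delta_n). \tag{28}$$

## 5. Convexity of the Effective Potential

For $n\ge1$ we define the condensate and the free energy by

$$\phi^{(n)}(m)=\int dz\,w(z)\,\langle1,f[M^{(n-1)}(m+z)]\rangle,\qquad W^{(n)}(m)=\int_0^m\phi^{(n)}(t)\,dt. \tag{29}$$

In the NJL model $\phi^{(n)}=(M^{(n)}-m)/G$, which is the definition used in Ref. [3].

The function $\hat\phi=\langle1,f[M^{(n-1)}]\rangle$ is non-decreasing, and it is not constant unless the loop vanishes identically. Since $w>0$ everywhere,

$$0<\partial_m\phi^{(n)}\le b/\epsilon. \tag{30}$$

The fluctuation is therefore positive at every stage and every bare mass. The Legendre potential $V_{\rm L}^{(n)}(\phi)=\sup_m[m\phi-W^{(n)}(m)]$ is analytic and strictly convex on the range of $\phi^{(n)}$.

Convexity alone does not guarantee the right limit, as Ref. [3] found. The exact free energy is $W_*(m)=\min V[\,\cdot\,;0]-\min V[\,\cdot\,;m]$, and we claim that

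$$\sup_m|W^{(n)}(m)-W_*(m)|\le b\,(2\delta_{n-1}+\epsilon). \tag{31}$$

The function $W_*$ is a supremum of affine functions of $m$, and $\phi_*(m)$ is a subgradient. Hence $W_*=\int_0^m\phi_*$.

By Eq. (26), $\hat\phi(t)$ lies between $\phi_*(t-\delta_{n-1})$ and $\phi_*(t+\delta_{n-1})$. Since $|\phi_*|\le b$, the integral of $\hat\phi-\phi_*$ over any interval is at most $2b\delta_{n-1}$ in modulus. The same is true after convolution with $w$.

The remaining error is the difference between the values of $w*W_*-W_*$ at $m$ and at $0$. Both values lie in $[0,b\epsilon]$, because $W_*$ is convex with Lipschitz constant $b$. This proves Eq. (31).

The Legendre transform does not increase the uniform distance. So $V_{\rm L}^{(n)}$ approaches the exact convex potential, including its Maxwell segments, with the same error bound.

## 6. First Order Transition at Finite Density

Take $T=0$, $\mu=0.7$ and $G/2\pi^2=1.7$. This reproduces the closed form loop function of Ref. [3] at their $g=0.85$.

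The slope of the loop at the origin is $1.7(1-\mu^2)=0.867<1$. For small $m>0$ there is thus a positive solution of order $m$, which the monotone iteration (1) cannot pass. That iteration gives zero mass in the chiral limit.

On the other hand, at $m=0$ we have $U(0)=0$, and for $M\ge\mu$

$$GU(M)=\frac{M^2}2-3.4\Big[\int_0^1p^2\sqrt{p^2+M^2}\,dp-\frac14-\frac{\mu^4}{12}\Big]. \tag{32}$$

At $M=3/4$ the integral equals $\frac{205}{512}-\frac{81}{2048}\ln3$, which gives $GU<-0.014$. The physical mass is therefore nonzero, and Eq. (28) converges to it.

Ref. [3] also found jumps at the wrong bare mass, because the iteration (1) jumps only where a metastable branch ends. Suppose the physical mass jumps at $m_c$. By Eq. (3), our $M^{(n)}$ crosses the whole jump between $m_c-\delta_n$ and $m_c+\delta_n$.

Away from a transition the smearing error can be removed without sending $\epsilon$ to zero. Assume that $\phi_*$ has Lipschitz constant $\chi$ on $[m-\delta_n,m+\delta_n]$, so that $M_*$ has Lipschitz constant $L=1+\kappa\chi$ there. Apply the unsmeared step $Y_{j+1}=m+Kf[Y_j]$, starting from $Y_0=M^{(n)}(m)$. Then

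$$|Y_j-M_*(m)|\le L\,\delta_n\,(1-1/L)^j. \tag{33}$$

Indeed, if $Y_j\le M_*(m+a)$ with $0\le a\le\delta_n$, then $Y_{j+1}\le M_*(m+a)-a\le M_*(m+a-a/L)$. The lower bound is analogous, and Eq. (26) starts the induction.

Some regularizations give a non-monotone loop. With the proper time cutoff, the iteration (1) even becomes chaotic at strong coupling [15]. Let $\Sigma$ be odd and continuous with $|\Sigma|\le B_0$, and let $\Sigma(M)+cM$ be non-decreasing for some $c\ge0$. The proper time loop in vacuum has these properties. Put $\tilde M=(1+c)M$ and consider

$$\tilde M=m+\Sigma(\hat M)+c\hat M,$$

where $\hat M$ is $M$ truncated to $[-M_c,M_c]$. This equation for $\tilde M$ satisfies Eq. (7), with a one-point measure and $B=B_0+cM_c$.

For $|m|<M_c-B_0$, all solutions of both the old and the new equation lie in $|M|<M_c$. In that interval the derivatives of both potentials $U$ are positive constant multiples of $M-m-\Sigma(M)$, so their global minima coincide. Equation (3) therefore holds for $\tilde M^{(n)}/(1+c)$ in this range of $m$, at any coupling. We do not claim positivity of the fluctuation for such cutoffs.

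## 7. Ladder Gauge Theories

In a medium we consider instantaneous gluon exchange with a screening mass $m_D>0$, and keep only the scalar part of the self-energy. The ladder equation is Eq. (5), with $f$ and $\nu$ as in Eq. (6) and

$$K(p,k)=\frac{C}{|p-k|^2+m_D^2},\qquad B=\frac{C}{3\pi^2m_D^2}. \tag{34}$$

Here $C>0$ collects the coupling, color and spin factors. The conditions (7) hold, so Sections 3–5 and Eq. (33) apply unchanged at all $T$ and $\mu$. The iteration finds the global minimum over an infinite dimensional space of mass functions. The error bound is the same as for a single constant mass.

For completeness we also treat the covariant vacuum ladder, whose convergence Ref. [3] examined numerically. With squared momenta $x,y\in(0,1]$, it is given by

$$d\nu=dy,\qquad f=\frac{yM}{y+M^2},\qquad K(x,y)=\frac{\lambda(z)}{4z}\Big|_{z=\max\{x,y\}}. \tag{35}$$

We assume that $\lambda>0$ is bounded and that $\lambda(z)/z$ is non-increasing. Here $f$ is not monotone, but no smearing is needed. For $m>0$ the original iteration converges to the solution of lowest free energy. Existence of positive solutions of such equations is known [16, 17], and our argument uses two standard tools, Thompson's metric [18] and concavity in $M^2$ [19].

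Since $|f|\le\sqrt y/2$, we have $|Kf|\le B_v\equiv\sup\lambda/4$. The set $m\le M\le m+B_v$ is thus invariant, and it contains every positive solution. On this set $|\partial\ln f/\partial\ln M|\le1$ and $Kf/(m+Kf)\le q_v\equiv B_v/(B_v+m)$. Interpolating linearly in $\ln M$, we see that one step contracts $\sup|\ln(M_1/M_2)|$ by the factor $q_v$. Hence there is a unique positive solution $M_+$, and

$$\sup_x|\ln(M^{(n)}/M_+)|\le q_v^n\,\ln(1+B_v/m). \tag{36}$$

Now let $M$ be any other solution. Put $\eta=f[M]-f[M_+]$, $\Delta=M-M_+=K\eta$ and $A=y/(y+M_+^2)$. At a solution, $V=\frac12\langle\sigma,K\sigma\rangle-\int\Phi\,d\nu$. Because $\Phi=\frac y2\ln(1+M^2/y)$ is concave in $M^2$,

$$V[M]-V[M_+]\ge\tfrac12\langle\eta,K\eta\rangle-\tfrac12\langle\Delta,A\Delta\rangle. \tag{37}$$

We have $K(AM_+)=M_+-m\le q_vM_+$. Combined with

$$2\Delta(x)\Delta(y)\le\Delta(x)^2\frac{M_+(y)}{M_+(x)}+\Delta(y)^2\frac{M_+(x)}{M_+(y)},$$

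this gives $\langle A\Delta,KA\Delta\rangle\le q_v\langle\Delta,A\Delta\rangle$.

The kernel is positive semidefinite, being a non-negative superposition of the kernels $\theta(z-x)\theta(z-y)$. The Cauchy–Schwarz inequality then yields

$$\langle\Delta,A\Delta\rangle^2=\langle A\Delta,K\eta\rangle^2\le q_v\,\langle\Delta,A\Delta\rangle\,\langle\eta,K\eta\rangle.$$

Since $q_v<1$, the right side of Eq. (37) is strictly positive, as claimed. The same proof covers the NJL model with a four-dimensional cutoff, where $K$ is a constant and $B_v=K/3$.

## 8. Summary

Averaging each loop over the bare mass turns the node length iteration into a contraction with a unique fixed point. Every stage is analytic and has a convex effective potential. Equations (3) and (4) enclose the true vacuum uniformly through first order transitions. This removes both the metastable limit and the dependence on the initial value found in Ref. [3].

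The results concern homogeneous scalar condensates in the leading $1/N$ or ladder approximation. They do not cover covariant gluon exchange at finite density, where the mass function is complex and our ordering argument is unavailable.

## Appendix A: Existence of the physical solution

Let $\Phi^*(p,s)=\sup_M[Ms-\Phi(p,M)]\ge0$, and define

$$E(\sigma)=\int\Phi^*(p,\sigma)\,d\nu-\tfrac12\langle\sigma,K\sigma\rangle-m\langle1,\sigma\rangle .$$

Since $\Phi$ is convex, $E(f[M])=V[M;m]$.

The set $|\sigma|\le1$ is weakly compact in $L^2(\nu)$. The first term of $E$ is convex and, by Fatou's lemma, lower semicontinuous, so it is weakly lower semicontinuous. The other terms are weakly continuous on this set, because $K$ is a Hilbert–Schmidt operator. Hence $E$ has a minimizer $\tau$, with $E(\tau)\le E(0)=0$.

Put $M_*=m+K\tau$, and compare $\tau$ with $\tau+t(f[M_*]-\tau)$ as $t\downarrow0$. Convexity of $\Phi^*$ gives

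$$\int d\nu\,[\Phi^*(p,\tau)+\Phi(p,M_*)-M_*\tau]\le0 .$$

The integrand is non-negative, so it vanishes almost everywhere. This means that $\tau(p)$ is a subgradient of $\Phi(p,\cdot)$ at $M_*(p)$. If $f(p,\cdot)$ is continuous there for almost every $p$, then $\tau=f[M_*]$ and $M_*$ is physical.

This covers every $f$ that is continuous in $M$, in particular Eq. (6) at $T>0$. At $T=0$ and $p\ne0$, a discontinuity requires $p^2+M_*(p)^2=\mu^2$. For the kernels (6) and (34), $M_*$ extends to a bounded real analytic function on $\mathbb R^3$. The function $p^2+M_*^2-\mu^2$ is then analytic and not identically zero, so its zeros form a null set.

## Appendix B: Flat potential

Take a one-point measure with $b=K=1$, and let $f(M)$ be $M$ truncated to $[-1,1]$. At $m=0$ the free energy $V$ is constant, so $M_*=1$ is physical. Define $a>0$ by $M_\epsilon(a)=1$. Any shift that replaces $4\ell$ in Eq. (16) must be at least $a$.

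The function $P=\partial_mf(M_\epsilon)$ is non-negative, is supported in $[-a,a]$, and has integral $2$. Differentiating the fixed point equation gives $P-w*P=1$ on $(-a,a)$. We multiply by $P$, integrate, and use Parseval's formula:

$$2=\int\frac{ds}{2\pi}\,|\hat P(s)|^2\,\big(1-e^{-\epsilon^2s^2/2}\big).$$

For $|s|\le1/a$ we have $|\hat P(s)|\ge2\cos1>1$. If $a\le\epsilon^{2/3}/4$, the right side is therefore at least

$$\int_{|s|\le4\epsilon^{-2/3}}\frac{ds}{2\pi}\big(1-e^{-\epsilon^2s^2/2}\big),$$

which tends to $32/3\pi>2$ as $\epsilon\to0$. Hence $a>\epsilon^{2/3}/4$ for all small $\epsilon$. The power of $\epsilon$ in Eq. (4) is thus optimal under the conditions (7).
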